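\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\GG{\mathbb{G}}
\newcommand\xx{\mathbf{x}}
\newcommand{\Esix}{{\mathbf E}_6}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\abs}[1]{\|#1\|_\infty}
\newcommand{\pabs}[1]{\|#1\|_{\mathfrak p}}
\newcommand\dd{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[A short proof of Manin's conjecture for the $\Esix$ cubic surface]
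{A short proof of Manin's conjecture for the $\Esix$ cubic surface over
imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Derenthal and Frei established Manin's conjecture for the cubic surface of
  type $\Esix$ over imaginary quadratic fields. We reprove their theorem, with a
  smaller error term, using neither torsors nor exponential sums.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To measure how many rational points lie on a cubic surface over a number field
$K$, one removes the lines, calls the remaining open subset $U$, and studies
\begin{equation*}
  N_{U,H}(B) := |\{\xx \in U(K) \mid H(\xx) \le B\}|,
\end{equation*}
where $H$ is the exponential Weil height relative to $K$. According to Manin's
conjecture \cite{FMT89}, this should grow like a constant multiple of
$B(\log B)^{\rho-1}$, with $\rho$ the Picard rank of the minimal
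desingularization. The value of the constant was predicted by Peyre
\cite{Pey95}.

Two methods account for most of the surfaces for which this is known. One is
harmonic analysis, which applies to equivariant compactifications of algebraic
groups; see \cite{BT98, CLT02} and, for general solvable groups, the recent
preprint \cite{TTT26}. The other is to lift the counting problem to a universal
torsor.

This note concerns the surface $S \subset \PP^3_K$ with equation
\begin{equation}\label{eq:surface}
  x_0^2x_2+x_1x_2^2+x_3^3 = 0.
\end{equation}
It has one singularity, of type $\Esix$, and one line, $\{x_2=x_3=0\}$. Its
minimal desingularization $\tS$ has Picard rank $7$. Since $S$ is not an
equivariant compactification of a group \cite{HT04, DL15}, it has been studied
through its universal torsor, which was computed by Hassett and Tschinkel
\cite{HT04}. Over $\QQ$, the conjecture for $S$ is due to Derenthal \cite{Der05}
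and independently to Joyce (see \cite[\S 1]{BBD07}), and de la Bret\`eche,
Browning and Derenthal \cite{BBD07} obtained a power saving. Over imaginary
quadratic fields, it is due to Derenthal and Frei \cite{DF15}. Their proof
combines the general torsor machinery of \cite{DF14} with a variant of the circle
problem, which they solve by Poisson summation and bounds for quadratic
exponential sums.

Here we count directly on $U$ and obtain the following result.

\begin{theorem}\label{thm:main}
  Let $K \subset \CC$ be an imaginary quadratic field with ring of integers
  $\OO_K$, discriminant $\Delta_K$ and class number $h_K$. Let $U$ be the surface
  \eqref{eq:surface} with its line removed. There is a polynomial $P$ of degree
  $6$ such that
  \begin{equation*}
    N_{U,H}(B) = B\,P(\log B) + O(B\log B)
  \end{equation*}
  for $B \ge 3$. Its leading coefficient is
  \begin{equation*}
    c_{S,H} = \frac{1}{6220800}\cdot
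    \frac{(2\pi)^7h_K^7}{\sqrt{|\Delta_K|}^9|\OO_K^\times|^7}\cdot
    \prod_\p\left(1-\frac1{\N\p}\right)^7
    \left(1+\frac7{\N\p}+\frac1{\N\p^2}\right)\cdot\omega_\infty(\tS),
  \end{equation*}
  where, with complex variables $z_0,z_1,z_2$ and $\abs{z}:=|z|^2$,
  \begin{equation*}
    \omega_\infty(\tS) := \frac{12}{\pi}
    \int_{\abs{z_0z_1^2},\,\abs{z_0^2z_1+z_2^3},\,\abs{z_1^3},\,\abs{z_1^2z_2}\le 1}
    \dd z_0\dd z_1\dd z_2.
  \end{equation*}
\end{theorem}

In particular, $N_{U,H}(B)=c_{S,H}B(\log B)^6+O(B(\log B)^5)$. This contains
\cite[Theorem~1.1]{DF15}, where the error term is $O(B(\log B)^5\log\log B)$.

The proof occupies Sections \ref{sec:local}--\ref{sec:proof}. We identify $U$
with the affine $(x,y)$-plane and sort its rational points by the common
denominator of $x$, $y$ and $y^2+x^3$. The number of points with a given
denominator is close to a product of local volumes, and a single sum over the
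denominator remains.

The comparison with volumes is provided by the next theorem, which we prove in
Section~\ref{sec:lattice} by Gau\ss's method of counting cells. For a compact
open set $W\subset K_\p^2$, we write $W(x):=\{y \mid (x,y)\in W\}$. Given
integers $a,b\ge0$, we say that $W$ has \emph{type} $(a,b)$ if
\begin{itemize}
\item the function $x\mapsto\vol W(x)$ is periodic modulo $4\p^{-a}\OO_\p$, and
\item every fiber $W(x)$ is a union of cosets of $\p^{-b}\OO_\p$.
\end{itemize}
For $(x,y)\in\CC^2$ and $r>0$, we put
\begin{equation*}
  g(x,y):=\max\{|x|,|y|,|y^2+x^3|\},\qquad
  \R(r):=\{g\le r\}\subset\CC^2,\qquad V(r):=\vol\R(r).
\end{equation*}

\begin{theorem}\label{thm:lattice}
  Let $\aaa,\bbb$ be nonzero ideals of $\OO_K$. For every $\p$, let
  $W_\p\subset K_\p^2$ have type $(v_\p(\aaa),v_\p(\bbb))$, with $W_\p=\OO_\p^2$
  for all but finitely many $\p$. Let $\Lambda$ be the set of points of $K^2$
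  that lie in every $W_\p$. For $r\ge1$, we have
  \begin{equation*}
    |\Lambda\cap\R(r)| = \frac{4}{|\Delta_K|}\Big(\prod_\p\vol W_\p\Big)
    \Big(V(r)+O\big(r^2(\N\aaa^{-1/2}+\N\bbb^{-1/2})\big)\Big).
  \end{equation*}
\end{theorem}

The simplification comes from the first condition in the definition of a type.
It asks for periodicity in $x$ only of the \emph{volume} of the fiber, whereas
the fiber itself has a much longer period in our application. In the language of
\cite{DF15}, exponential sums are used there to average the number of invertible
square roots of an element modulo an ideal $\qqq$. By Hensel's lemma, this number
depends only on the class of the element modulo $4\prod_{\p\mid\qqq}\p$. For the
surface $S$, that period is so short that no cancellation is needed.

Several ingredients come from earlier work. Summing first over $y$ and then over
$x$, and parameterizing the solutions of $y^2+x^3\equiv0$ by $(-t^2,t^3)$,
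correspond to steps in \cite{BBD07, DF15}. The two periodicities reflect the
action $(x,y)\mapsto(u^2x,u^3y+t)$ of $\GG_a\rtimes\GG_m$ on $S$; such actions
are studied in \cite{DL15}. Our main term is the volume of an adelic height ball,
and we evaluate it in the usual way, through local height integrals and a
Tauberian theorem, as in \cite{CLT02, CLT10}. No result of these papers is used.
Beyond basic algebraic number theory, we need only the classical analytic facts
stated at the start of Section~\ref{sec:summations}.

\subsection{Notation}
The letter $\p$ stands for a nonzero prime ideal of $\OO_K$, with valuation
$v_\p$, completion $K_\p$ and valuation ring $\OO_\p\subset K_\p$. We write $\N$
for the absolute norm, $\pabs{z}:=\N\p^{-v_\p(z)}$, and $|z|$ for the ordinary
absolute value on $\CC$. Thus
$H(\xx)=\max_i\abs{x_i}\prod_\p\max_i\pabs{x_i}$. Volumes and integrals refer to
Lebesgue measure on $\CC$ and to the Haar measure on $K_\p$ with
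$\vol\OO_\p=1$. All implied constants depend at most on $K$.

\section{The lattice point problem}\label{sec:lattice}

This section contains the proof of Theorem~\ref{thm:lattice}, whose notation we
keep. A \emph{cell} is a product $F_1\times F_2\subset\CC^2$, where $F_1$ and
$F_2$ are translates of half-open fundamental parallelograms of the lattices
$4\aaa^{-1}$ and $\bbb^{-1}$, respectively. Although $\Lambda$ need not be
invariant under $4\aaa^{-1}\times\bbb^{-1}$, every cell contains exactly the
expected number of its points.

\begin{lemma}\label{lem:cell}
  For every cell $F_1\times F_2$, we have
  \begin{equation*}
    |\Lambda\cap(F_1\times F_2)| =
    \frac{4}{|\Delta_K|}\vol(F_1\times F_2)\prod_\p\vol W_\p.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $F$ be a translate of a half-open fundamental parallelogram of a nonzero
  fractional ideal $\ccc$, so that $\vol F=\frac12\sqrt{|\Delta_K|}\,\N\ccc$.
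  Then $K\cap F$ is a system of representatives for $K/\ccc$, and
  $K/\ccc\cong\bigoplus_\p K_\p/\ccc\OO_\p$ by the Chinese remainder theorem.
  Let $f_\p$ be compactly supported functions on $K_\p$ that are periodic modulo
  $\ccc\OO_\p$, almost all equal to the characteristic function of $\OO_\p$.
  It follows that
  \begin{equation*}
    \sum_{z\in K\cap F}\prod_\p f_\p(z)
    =\prod_\p\frac{1}{\vol(\ccc\OO_\p)}\int_{K_\p}f_\p(z)\dd z
    =\frac{2\vol F}{\sqrt{|\Delta_K|}}\prod_\p\int_{K_\p}f_\p(z)\dd z.
  \end{equation*}
  We use this twice. First fix $x\in K$, take $\ccc=\bbb^{-1}$, and let $f_\p$ be
  the characteristic function of $W_\p(x)$. This gives
  \begin{equation*}
    |\{y\in F_2\mid(x,y)\in\Lambda\}|
    =\frac{2\vol F_2}{\sqrt{|\Delta_K|}}\prod_\p\vol W_\p(x).
  \end{equation*}
  Then sum over $x\in K\cap F_1$, taking $\ccc=4\aaa^{-1}$ and
  $f_\p(x)=\vol W_\p(x)$.
\end{proof}

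\begin{lemma}\label{lem:volume}
  For $x\in\CC^\times$ and $r>0$, we have
  \begin{equation}\label{eq:fiber}
    \vol\{y\in\CC\mid|y^2+x^3|\le r\}\le2\pi\min\{r,r^2|x|^{-3}\}.
  \end{equation}
  Moreover, $V(r)\ll r^{5/3}$, and $V(r)/r^5$ is a nonincreasing function of $r$.
\end{lemma}

\begin{proof}
  Write $y^2+x^3=(y-c)(y+c)$, and let $d$ be the distance from $y$ to the nearer
  of the points $\pm c$. The distance to the other one is at least
  $\max\{d,|c|\}$. Hence $|y^2+x^3|\le r$ implies
  $d^2\le\min\{r,r^2|c|^{-2}\}$, which proves \eqref{eq:fiber}. Integrating over
  $|x|\le r^{1/3}$ and over $|x|>r^{1/3}$ gives $V(r)\ll r^{5/3}$. Finally, for
  $\lambda\ge1$, the map $(x,y)\mapsto(\lambda^{-1}x,\lambda^{-3/2}y)$ sends
  $\R(\lambda r)$ into $\R(r)$ and multiplies volumes by $\lambda^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
  Let $\epsilon:=\N\aaa^{-1/2}+\N\bbb^{-1/2}\le2$. Every nonzero fractional ideal
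  $\ccc$ is a complex multiple of one of $h_K$ fixed lattices, so it has a
  fundamental parallelogram of diameter $\ll\N\ccc^{1/2}$. We can therefore tile
  $\CC^2$ by cells of diameter $\ll\epsilon$. Let $E$ be the union of those cells
  of the tiling that meet both $\R(r)$ and its complement. By
  Lemma~\ref{lem:cell}, it suffices to show that $\vol E\ll\epsilon r^2$.

  On $\R(r)$, we have $|y|\le r$ and $|x|^3\le2r^2$. Hence every $(x,y)\in E$
  satisfies $|y|\ll r$ and $|x|\ll r^{2/3}$. On the cell containing this point,
  each of the three polynomials in the definition of $g$ varies by
  $O(\epsilon(r+|x|^2))$. Since $g$ takes values $\le r$ and values $>r$ on that
  cell, we obtain
  \begin{equation}\label{eq:boundary}
    |g(x,y)-r|\ll\epsilon(r+|x|^2)\qquad\text{for }(x,y)\in E.
  \end{equation}
  In particular, $|g-r|<\tau r$ on $E$, where $\tau:=C\epsilon r^{1/3}$ for a
  suitable constant $C=C(K)$.

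  If $\tau<1$, then Lemma~\ref{lem:volume} gives
  \begin{equation*}
    \vol E\le V((1+\tau)r)-V((1-\tau)r)
    \le\big((1+\tau)^5-(1-\tau)^5\big)V(r)\ll\tau r^{5/3}\ll\epsilon r^2.
  \end{equation*}
  If $\tau\ge1$, then $r^{5/3}\ll\epsilon r^2$. By \eqref{eq:boundary}, every
  point of $E$ satisfies $g(x,y)\ll r$ or $g(x,y)\ll\epsilon|x|^2$. We use the
  bound for $V$ for the points of the first kind and \eqref{eq:fiber} for those
  of the second kind, and find
  \begin{equation*}
    \vol E\ll r^{5/3}+\int_{|x|\ll r^{2/3}}\frac{\epsilon^2|x|^4}{|x|^3}\dd x
    \ll r^{5/3}+\epsilon^2r^2\ll\epsilon r^2.\qedhere
  \end{equation*}
\end{proof}

\section{Passage to local conditions}\label{sec:local}

On $S$, the condition $x_2=0$ implies $x_3=0$. Therefore
\begin{equation*}
  K^2\to U(K),\qquad(x,y)\mapsto(y:-y^2-x^3:1:x)
\end{equation*}
is a bijection. It turns the height into $H=H_\infty\prod_\p H_\p$, where
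\begin{equation*}
  H_\infty:=\max\{1,g\}^2,\qquad
  H_\p(x,y):=\max\{1,\pabs{x},\pabs{y},\pabs{y^2+x^3}\}.
\end{equation*}
For the rest of this section, we fix $\p$ and write $q:=\N\p$. For integers
$k\ge0$, let
\begin{equation*}
  A_k:=\{(x,y)\in K_\p^2\mid H_\p(x,y)\le q^k\}.
\end{equation*}

\begin{lemma}\label{lem:pieces}
  The set $A_k$ is the disjoint union of the following \emph{pieces}:
  \begin{enumerate}
  \item the box
    \begin{equation*}
      W_{k,0}:=\{\pabs{x}^3\le q^k,\ \pabs{y}^2\le q^k\},
    \end{equation*}
    which has type $(\lfloor k/3\rfloor,\lfloor k/2\rfloor)$ and volume
    $q^{\lfloor k/3\rfloor+\lfloor k/2\rfloor}$;
  \item for each integer $m$ with $k/6<m\le k/3$, the set
    \begin{equation*}
      W_{k,m}:=\{\pabs{x}=q^{2m},\ \pabs{y}=q^{3m},\ \pabs{y^2+x^3}\le q^k\},
    \end{equation*}
    which has type $(2m-1,k-3m)$ and volume $(1-q^{-1})q^{k-m}$.
  \end{enumerate}
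  In particular, $A_0=A_1=\OO_\p^2$.
\end{lemma}

\begin{proof}
  The pieces are compact, open, disjoint and contained in $A_k$. A point of $A_k$
  outside the box satisfies
  $\max\{\pabs{x}^3,\pabs{y}^2\}>q^k\ge\pabs{y^2+x^3}$. Hence
  $\pabs{x}^3=\pabs{y}^2=q^{6m}$ for an integer $m>k/6$, and $\pabs{y}\le q^k$
  gives $m\le k/3$. This proves the decomposition. The claims about the box are
  immediate, so let $W:=W_{k,m}$ with $m\ge1$.

  If $(x,y)\in W$ and $\pabs{t}\le q^{k-3m}<q^{3m}$, then $\pabs{y+t}=q^{3m}$ and
  $\pabs{2yt+t^2}\le q^k$. Thus $(x,y+t)\in W$.

  Next, let $t\in4\p^{1-2m}\OO_\p$. If $\pabs{x}\ne q^{2m}$, then $W(x)$ and
  $W(x+t)$ are both empty. Otherwise $t/(4x)\in\p\OO_\p$, so Hensel's lemma
  provides $z\in\p\OO_\p$ with $z^2+z=t/(4x)$. The unit $u:=1+2z$ satisfies
  $x+t=u^2x$. Hence $W(x+t)=u^3W(x)$ has the same volume as $W(x)$, and $W$ has
  the stated type.

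  Finally, let $j:=6m-k\ge1$. Rescaling $x$ and $y$ by powers of a uniformizer
  shows that $\vol W$ is $q^{5m-2j}$ times the number of solutions of
  $\eta^2+\xi^3=0$ in units of $\OO_K/\p^j$. The map $t\mapsto(-t^2,t^3)$ is a
  bijection from $(\OO_K/\p^j)^\times$ to the set of these solutions, with
  inverse $(\xi,\eta)\mapsto-\eta/\xi$. Thus
  $\vol W=(1-q^{-1})q^{5m-j}=(1-q^{-1})q^{k-m}$.
\end{proof}

Adding the volumes of the pieces, we obtain
\begin{equation}\label{eq:alpha}
  \alpha_k:=\frac{\vol A_k}{q^k}
  =q^{\lfloor k/3\rfloor+\lfloor k/2\rfloor-k}
  +\Big(1-\frac1q\Big)\sum_{k/6<m\le k/3}q^{-m}
  \le2q^{-\lceil k/6\rceil}.
\end{equation}

\begin{lemma}\label{lem:euler}
  The integral $Z_\p(s):=\int_{K_\p^2}H_\p^{-s}\dd x\dd y$ is holomorphic for
  $\Re s>23/24$. Uniformly in this half-plane, with $w:=q^{1-s}$, we have
  \begin{equation*}
    Z_\p(s)=1+\frac{w^2+2w^3+2w^4+w^5+w^6}{q}+O(q^{-3/2}).
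  \end{equation*}
  Moreover, $Z_\p(1)=1+7q^{-1}+q^{-2}$.
\end{lemma}

\begin{proof}
  With $A_{-1}:=\emptyset$, we have
  \begin{equation*}
    Z_\p(s)=\sum_{k\ge0}\frac{\vol A_k-\vol A_{k-1}}{q^{ks}}
    =\Big(1-\frac wq\Big)\sum_{k\ge0}\alpha_kw^k.
  \end{equation*}
  Since $|w|\le q^{1/24}$, \eqref{eq:alpha} gives
  $|\alpha_kw^k|\le2q^{-\frac34\lceil k/6\rceil}$. So the series converges
  uniformly, and the terms with $k\ge7$ contribute $O(q^{-3/2})$. Also by
  \eqref{eq:alpha}, we have $\alpha_0=1$ and
  \begin{equation*}
    (\alpha_1,\dots,\alpha_6)=q^{-1}(1,1,2,2,1,1)+O(q^{-2}).
  \end{equation*}
  Multiplying out gives the estimate.

  Now let $s=1$. The first summand of $\alpha_k$ in \eqref{eq:alpha} equals
  $1,q^{-1},q^{-1},q^{-1},q^{-1},q^{-2}$ for $k=0,\dots,5$, and it is divided by
  $q$ when $k$ increases by $6$. In the second summand, each $m\ge1$ occurs for
  $3m$ values of $k$. Therefore
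  \begin{equation*}
    Z_\p(1)=1+\frac4q+\frac1{q^2}+\Big(1-\frac1q\Big)^2\sum_{m\ge1}\frac{3m}{q^m}
    =1+\frac7q+\frac1{q^2}.\qedhere
  \end{equation*}
\end{proof}

\section{Summations}\label{sec:summations}

We will use three classical facts.
\begin{enumerate}
\item[(A)] Mertens' theorem for $K$ \cite{Ros99}: for $B\ge3$, we have
  $\sum_{\N\p\le B}\N\p^{-1}=\log\log B+O(1)$.
\item[(B)] The Dedekind zeta function $\zeta_K$ is holomorphic on $\CC$ except
  for a simple pole at $1$, with residue
  $\rho_K:=2\pi h_K/(|\OO_K^\times|\sqrt{|\Delta_K|})$, and it grows at most
  polynomially in vertical strips \cite[Chapter~7]{Nar04}.
\item[(C)] A Tauberian theorem going back to Landau; see
  \cite[Theorem~B]{PTZ25}. Let $D(s)=\sum_{n\ge1}c_nn^{-s}$, with $c_n\ge0$,
  converge for $\Re s>1$. Suppose that $D$ extends holomorphically to a
  half-plane $\Re s>\sigma_0$ with $\sigma_0<1$, except for a pole of order
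  $\ell\ge1$ at $1$, and that in this half-plane $|D(s)|$ is bounded by a
  polynomial in $|s|$ for $|\Im s|\ge1$. Then there are $\delta>0$ and a
  polynomial $Q$ of degree $\ell-1$, with leading coefficient
  $\lim_{s\to1}(s-1)^\ell D(s)/(\ell-1)!$, such that
  $\sum_{n\le X}c_n=XQ(\log X)+O_D(X^{1-\delta})$ for $X\ge2$.
\end{enumerate}

\subsection{The summation over $x$ and $y$}
The \emph{denominator} of $(x,y)\in K^2$ is the nonzero ideal $\nnn$ of $\OO_K$
with $H_\p(x,y)=\N\p^{v_\p(\nnn)}$ for all $\p$. We define a nonnegative
multiplicative function on the nonzero ideals by
\begin{equation*}
  \theta(\nnn):=\prod_\p\vol\{(x,y)\in K_\p^2\mid H_\p(x,y)=\N\p^{v_\p(\nnn)}\}.
\end{equation*}

\begin{lemma}\label{lem:first}
  For $B\ge3$, we have
  \begin{equation*}
    N_{U,H}(B)=\frac4{|\Delta_K|}\sum_{\N\nnn\le B}
    \theta(\nnn)V\big(\sqrt{B/\N\nnn}\big)+O(B\log B).
  \end{equation*}
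\end{lemma}

\begin{proof}
  A point with denominator $\nnn$ has height at most $B$ if and only if
  $\N\nnn\le B$ and the point lies in $\R(r)$, where $r:=\sqrt{B/\N\nnn}$.

  For each $\p$, write $q:=\N\p$ and $k:=v_\p(\nnn)$. The characteristic function
  of $\{H_\p=q^k\}$ is a signed sum of characteristic functions of pieces. For
  $k=0$, we take the single piece $\OO_\p^2$. For $k=1$, we take the empty sum,
  since $A_1=A_0$. For $k\ge2$, we take the pieces of $A_k$ with the sign $+$ and
  those of $A_{k-1}$ with the sign $-$.

  We multiply these sums over all $\p$, expand, and apply
  Theorem~\ref{thm:lattice} to each of the finitely many terms. The main terms
  add up to $4|\Delta_K|^{-1}\theta(\nnn)V(r)$. The error terms add up to
  \begin{equation*}
    \ll\frac{B}{\N\nnn}\big(e_1(\nnn)+e_2(\nnn)\big),
  \end{equation*}
  where $e_1,e_2$ are the multiplicative functions with
  \begin{equation*}
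    e_1(\p^k):=\sum_Wq^{-a(W)/2}\vol W,\qquad
    e_2(\p^k):=\sum_Wq^{-b(W)/2}\vol W.
  \end{equation*}
  Here $W$ runs through the pieces just chosen for $\p$ and $k$, and
  $(a(W),b(W))$ is the type given in Lemma~\ref{lem:pieces}.

  We claim that, for $i=1,2$,
  \begin{equation}\label{eq:error}
    \sum_{k\ge1}\frac{e_i(\p^k)}{q^k}=\frac1q+O(q^{-3/2}).
  \end{equation}
  Only the terms with $k\ge2$ are nonzero, and $\sum_{k\ge1}\alpha_k\ll q^{-1}$
  by \eqref{eq:alpha}. So the pieces with the sign $-$ contribute at most
  $q^{-1}\sum_{k\ge2}\alpha_{k-1}\ll q^{-2}$. The pieces with the sign $+$ whose
  type has a positive $i$-th entry contribute at most
  $q^{-1/2}\sum_{k\ge2}\alpha_k\ll q^{-3/2}$. For $i=1$, this leaves only
  $W_{2,0}$, which contributes $q^{-1}$. For $i=2$, it leaves the pieces
  $W_{3m,m}$ with $m\ge1$, which contribute
  $\sum_{m\ge1}(1-q^{-1})q^{-m}=q^{-1}$. This proves \eqref{eq:error}. By (A), it
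  follows that
  \begin{equation*}
    \sum_{\N\nnn\le B}\frac{e_i(\nnn)}{\N\nnn}
    \le\prod_{\N\p\le B}\Big(1+\frac1{\N\p}+O(\N\p^{-3/2})\Big)\ll\log B.\qedhere
  \end{equation*}
\end{proof}

\subsection{The summation over the denominator}

\begin{lemma}\label{lem:second}
  There are $\delta\in(0,1/6)$ and a polynomial $Q$ of degree $6$ such that
  \begin{equation*}
    M(X):=\sum_{\N\nnn\le X}\theta(\nnn)=XQ(\log X)+O(X^{1-\delta})
  \end{equation*}
  for all $X>0$. The leading coefficient of $Q$ is
  \begin{equation*}
    c_0:=\frac{\rho_K^7}{6220800}\prod_\p\left(1-\frac1{\N\p}\right)^7
    \left(1+\frac7{\N\p}+\frac1{\N\p^2}\right).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $(\lambda_1,\dots,\lambda_7):=(2,3,3,4,4,5,6)$. In the notation of
  Lemma~\ref{lem:euler}, the Euler factor of $\zeta_K(1+\lambda_j(s-1))$ at $\p$
  is $(1-w^{\lambda_j}/q)^{-1}$. For $\Re s>23/24$, we have
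  $|w^{\lambda_j}/q|\le q^{-3/4}$, so that lemma gives
  \begin{equation*}
    G_\p(s):=Z_\p(s)\prod_{j=1}^7\Big(1-\frac{w^{\lambda_j}}q\Big)=1+O(q^{-3/2}).
  \end{equation*}
  Hence $G:=\prod_\p G_\p$ is holomorphic and bounded in this half-plane, and
  $G(1)>0$ is the Euler product appearing in $c_0$. For $\Re s>1$, we have, with
  absolute convergence,
  \begin{equation*}
    \sum_\nnn\frac{\theta(\nnn)}{\N\nnn^s}=\prod_\p Z_\p(s)
    =G(s)\prod_{j=1}^7\zeta_K(1+\lambda_j(s-1)).
  \end{equation*}
  By (B), we may apply (C) with $\ell=7$, and we may decrease $\delta$ so that
  $\delta<1/6$. Since $6!\,\lambda_1\cdots\lambda_7=720\cdot8640=6220800$, this
  proves the lemma for $X\ge2$. For $0<X<2$, both $M(X)$ and $XQ(\log X)$ are
  $O(X^{1-\delta})$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The set $\{H_\infty\le T\}\subset\CC^2$ equals $\R(\sqrt T)$ for $T\ge1$ and is
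empty for $T<1$. By Lemma~\ref{lem:volume}, its volume is $\ll T^{5/6}$. A dyadic
decomposition then shows that $H_\infty^{-\sigma}$ is integrable over $\CC^2$ for
every $\sigma>5/6$. Interchanging summation and integration and using
Lemma~\ref{lem:second}, we get
\begin{align*}
  \sum_{\N\nnn\le B}\theta(\nnn)V\big(\sqrt{B/\N\nnn}\big)
  &=\int_{\CC^2}M(B/H_\infty)\dd x\dd y\\
  &=B\int_{\CC^2}\frac{Q(\log B-\log H_\infty)}{H_\infty}\dd x\dd y
  +O(B^{1-\delta}).
\end{align*}
The last integral converges absolutely and is a polynomial of degree $6$ in
$\log B$. With Lemma~\ref{lem:first}, this gives
$N_{U,H}(B)=B\,P(\log B)+O(B\log B)$, where $P$ has degree $6$ and leading
coefficient
\begin{equation}\label{eq:leading}
  \frac{4c_0}{|\Delta_K|}\int_{\CC^2}\frac{\dd x\dd y}{H_\infty(x,y)}.
\end{equation}

It remains to identify this number. In the integral defining
$\omega_\infty(\tS)$, we substitute $(z_0,z_1,z_2)=(yz,z,xz)$. The real Jacobian
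is $\abs{z}^2$, and the four inequalities become $\abs{z}^3H_\infty(x,y)\le1$.
Since $\int_{\abs{z}\le t}\abs{z}^2\dd z=\pi t^3/3$, we find
\begin{equation*}
  \omega_\infty(\tS)=4\int_{\CC^2}\frac{\dd x\dd y}{H_\infty(x,y)}.
\end{equation*}
Thus \eqref{eq:leading} equals $c_0\,\omega_\infty(\tS)/|\Delta_K|$. Inserting
the value of $\rho_K$ from (B) shows that this is $c_{S,H}$, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
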